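\documentclass[11pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\h}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\title[The Klein--Gordon--Schr\"odinger system in two dimensions]{Scattering for the Klein--Gordon--Schr\"odinger system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that small, smooth, localized solutions of the Klein--Gordon--Schr\"odinger system on $\R^2$ scatter, for every positive mass and without symmetry assumptions. The quadratic coupling is critical for scattering and has a circle of space--time resonances. The profiles converge at the rate $t^{-1/2+}$, and the exponent $1/2$ cannot be improved. The proof adapts the annular profile norm recently used by X.~Liu for quadratic Schr\"odinger equations. Its main new ingredient is a one-sided bilinear estimate that gains a power of time on the time-resonant set.
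\end{abstract}
\maketitle

\section{Introduction and main result}

This paper concerns the large-time behavior of the Klein--Gordon--Schr\"odinger system in the plane:
\begin{equation}\label{eq:pde}
\begin{cases}
(i\partial_t+\Delta)u=\phi u,\qquad (\partial_t^2-\Delta+m^2)\phi=\lambda|u|^2,\\
(u,\phi,\partial_t\phi)|_{t=0}=(u_0,\phi_0,\phi_1).
\end{cases}
\end{equation}
Here $u$ is complex, $\phi$ is real, $m>0$ and $\lambda\in\R$. For $\lambda=-1$ this is the classical model of a nucleon field with Yukawa coupling to a meson field. We put
\[
\omega(\eta)=\sqrt{m^2+|\eta|^2},\qquad v=\phi+i\omega^{-1}\partial_t\phi,
\]
and denote the free profiles by $f=e^{-it\Delta}u$ and $g=e^{it\omega}v$.

Two features make scattering for \eqref{eq:pde} a critical problem.
\begin{itemize}
\item \emph{Slow decay.} Both free waves decay like $t^{-1}$, so the effective potentials are not integrable in time.
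\item \emph{Space--time resonances.} The product $uv$ has the phase
\begin{equation}\label{eq:phase}
\Phi=|\xi|^2-|\zeta|^2-\omega(\eta),\qquad \xi=\zeta+\eta .
\end{equation}
The phase vanishes, and the two inputs have the same group velocity, on the circle
\begin{equation}\label{eq:circle}
(\zeta,\eta)=(b_0e,a_0e),\quad |e|=1,\qquad a_0^2\,\omega(a_0)=m^2,\quad b_0=\frac{a_0}{2\omega(a_0)}.
\end{equation}
The coupling does not vanish there.
\end{itemize}

Global well-posedness of the physical system is well understood; see \cite{FT,Pecher}. Scattering in the plane has been studied from the side of the final state problem. Ozawa--Tsutsumi \cite{OT} constructed wave operators for small final states under a condition on their Fourier support, and Shimomura \cite{Sh1,Sh2} relaxed the support and size conditions. For the Cauchy problem in three dimensions, where free waves decay at an integrable rate, small-data scattering was proved by You \cite{You}. To our knowledge, the corresponding problem in two dimensions has remained open.

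The space--time resonance method is due to Germain--Masmoudi--Shatah; see \cite{GMS}. Germain \cite{Germain} and Ionescu--Pausader \cite{IP} treated spheres of resonances for Klein--Gordon systems in three dimensions. In two dimensions, Bernicot--Germain \cite{BG} analyzed the first iterate. Deng--Ionescu--Pausader \cite{DIP} then obtained global solutions of the Euler--Maxwell system in the presence of resonant circles, and Zhu \cite{Zhu} considered semilinear Klein--Gordon systems with several speeds. These theorems do not allow a Schr\"odinger component.

\subsection{Main result}

Let $\|h\|_{\Sigma^k}=\|h\|_{H^k}+\||x|^kh\|_{L^2}$ and $\Omega=x_1\partial_2-x_2\partial_1$. With the annular partition $\{\rho_j\}$ of Subsection~\ref{sub:Z}, set
\begin{equation}\label{eq:Z}
\|h\|_{\Z^\sigma}=\sum_{j\ge0}2^{\sigma j}\big(\|\rho_jh\|_{L^2}^2+\|\rho_j\Omega h\|_{L^2}^2\big)^{1/2}.
\end{equation}

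\begin{theorem}\label{thm:main}
Let $m>0$, $\lambda\in\R$, and let $\delta>0$ be sufficiently small. There are $k\in\mathbb N$ and $C,\eps_0>0$ with the following property. If
\[
\eps:=\|u_0\|_{\Sigma^k}+\|\phi_0\|_{\Sigma^k}+\|\phi_1\|_{\Sigma^k}\le\eps_0,
\]
then \eqref{eq:pde} has a unique global solution with $(u,v)\in C([0,\infty);\Sigma^k)$, and for all $t\ge0$,
\begin{gather}
\|f(t)\|_{\Z^{1/2-\delta}}+\|g(t)\|_{\Z^{1/2+\delta}}\le C\eps,\label{eq:main1}\\
\|(u,v)(t)\|_{L^4\cap L^\infty}\le C\eps(1+t)^{-1/2+2\delta}.\label{eq:main2}
\end{gather}
Moreover, there are $f_+,g_+\in H^2$ such that
\begin{equation}\label{eq:main3}
\|u(t)-e^{it\Delta}f_+\|_{H^2}+\|v(t)-e^{-it\omega}g_+\|_{H^2}\le C\eps(1+t)^{-1/2+2\delta}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:sharp}
The exponent $1/2$ in \eqref{eq:main3} is optimal. Fix data such that $\widehat{u_0}(b_0e)\,\widehat{v(0)}(a_0e)\ne0$ for some $e$, and multiply them by a sufficiently small positive number. Then
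\[
\limsup_{t\to\infty}t^{1/2}\|f(t)-f_+\|_{L^2}>0.
\]
This is shown in Appendix~\ref{app}. The $L^4$ decay in \eqref{eq:main2} is the linear one up to $t^{2\delta}$. We do not claim that the $L^\infty$ decay or the value of $k$ is optimal.
\end{remark}

Our starting point is the work of Liu \cite{Liu} on the planar Schr\"odinger equation with nonlinearity $\lambda_1u^2+\lambda_2\overline u^2$. He measures the profile in the norm $\sum_j2^j\|\rho_jf\|_{L^2}$ and never propagates a bounded spatial moment. Instead, he recovers the annular norm of each piece of the output from its $L^2$ norm and one higher moment, at a scale adapted to that piece. Combined with a one-sided bilinear estimate, this gives existence up to time $\exp(c/\eps)$.

We use the same scheme with half the weight and one angular derivative. The norm $\Z^{1/2}$ controls the Fourier transform pointwise on circles, and the resonant interaction is exactly critical for it. Annular norms with this weight go back to Agmon--H\"ormander \cite{AH}. Spatial atoms and rotations are also central in \cite{DIP}.

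\subsection{Outline of the proof and key estimates}

We estimate the change of the profiles over $[T,2T]$. This increment is essentially supported in $|x|\le T^{1+}$, so an $L^2$ bound $T^{-\sigma-}$ yields a summable bound in $\Z^\sigma$. After a decomposition in time frequency, the increment is a superposition of bilinear expressions $B(h,h')$ in free waves. Three facts control them.

First, the resonant circle contributes at most
\[
T^{-1/2+}\|h\|_{\Z^{1/2}}\|h'\|_{\Z^{1/2}}.
\]
This just fails to return an element of $\Z^{1/2}$, so it cannot give a global result by itself.

Second, the waves produced by the resonance have group speed larger than $1$, whereas the waves producing them have speed smaller than $1$. We can therefore keep $g$ and the slow part of $f$ in $\Z^{1/2+\delta}$, and allow the fast part of $f$ to lie only in $\Z^{1/2-\delta}$. This is an instance of Germain's separation of resonances \cite{Germain}.

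Third, the fast part must not spoil the slow part. This is ensured by the one-sided estimate
\[
\|B(h,h')\|_2\lesssim T^{-\gamma}\|h\|_2\|h'\|_{\Z^{1/4}},\qquad\gamma>0.
\]
For distant atoms of $h'$ it follows from a positive trilinear inequality for radial functions. For atoms near the origin it holds because a Schr\"odinger ray spends only a small fraction of its time in resonance with a localized wave. A gain of a similar nature was obtained by a $TT^*$ argument for water waves in \cite{DIPP}. The one-sided estimate also bounds the high Sobolev norms, so sharp pointwise decay is never needed.

\subsection{Organization of the paper}

Section~\ref{sec:tools} contains the linear tools, and Section~\ref{sec:res} describes the resonances. Section~\ref{sec:apriori} states the bilinear lemmas and derives Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:one} and~\ref{sec:space}. Appendix~\ref{app} proves Remark~\ref{rem:sharp}.

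\section{Notation and useful lemmas}\label{sec:tools}

\subsection{Notation and the free groups}

Lemma~\ref{lem:one} below provides an absolute constant $\gamma\in(0,1/10)$. We fix
\[
0<\delta\le\gamma/10,\qquad \kappa=\delta/1000,\qquad s\ge100/\kappa\ \text{ an even integer},\qquad k=s+2.
\]
Implicit constants may depend on $m,\lambda,\delta,s$. Exponents denoted by $C$ are absolute. Throughout, $T\ge1$ is dyadic, $\ell=\log(2T)$ and $I^*=[T/2,4T]$. The operators $P_N$ and $P_{\le N}$, $N\ge1$, are radial inhomogeneous Littlewood--Paley projections, and $P=P_{\le T^\kappa}$.

The angular derivative is handled by the following convention. Let $\h=H^1(\R/2\pi\mathbb Z)$, which is a Hilbert space and an algebra. We identify a function $h$ on $\R^2$ with its \emph{lift}
\[
x\longmapsto\big(\vartheta\mapsto h(R_\vartheta x)\big)\in\h,
\]
where $R_\vartheta$ is the rotation by $\vartheta$. Lifting commutes with products, with the Fourier transform and with rotation-invariant multipliers. The functions $|h|_\h$ and $|\widehat h|_\h$ are radial.

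We write $\|h\|_p$ and $\|h\|_{r,p}$ for the norms of the lift in $L^p(\R^2;\h)$ and $W^{r,p}(\R^2;\h)$. Space--time norms also refer to lifts. These norms dominate the ordinary ones, and $\|h\|_2\approx\|h\|_{L^2}+\|\Omega h\|_{L^2}$. For pairs $U=(f,g)$ we put
\[
S(t)U=(e^{it\Delta}f,e^{-it\omega}g),\qquad \|U\|_X=\|f\|_{s,2}+\|g\|_{s+1/2,2}.
\]

We use the standard dispersive estimate and the estimates of Strichartz \cite{Str}:
\begin{gather}
\|S(t)P_{\le N}U\|_\infty\lesssim N^2\langle t\rangle^{-1}\|U\|_1,\label{eq:disp}\\
\|e^{it\Delta}h\|_{L^4_{t,x}}\lesssim\|h\|_2,\qquad \|e^{-it\omega}h\|_{L^4_{t,x}}\lesssim\|h\|_{1/2,2}.\label{eq:str}
\end{gather}
They extend to Hilbert-valued functions by the Marcinkiewicz--Zygmund theorem. We also use the interpolation inequality of \cite[Lemma~4]{NP}:
\begin{equation}\label{eq:NP}
\|\jx^{s-j}h\|_{H^j}\lesssim\|\jx^sh\|_{L^2}^{1-j/s}\|h\|_{H^s}^{j/s},\qquad0\le j\le s.
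\end{equation}

\subsection{The annular profile spaces}\label{sub:Z}

Let $\rho$ be a smooth radial cutoff with $0\le\rho\le1$, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. Put $\rho_0=\rho$ and $\rho_j=\rho(2^{-j}\cdot)-\rho(2^{1-j}\cdot)$ for $j\ge1$. For $0<\sigma<1$ and $R\gtrsim1$, Cauchy--Schwarz on each annulus gives
\begin{equation}\label{eq:inout}
\|(1-\rho(\cdot/R))h\|_2\lesssim R^{-\sigma}\|h\|_{\Z^\sigma},\qquad
\|\rho(\cdot/R)h\|_1\lesssim R^{1-\sigma}\|h\|_{\Z^\sigma}.
\end{equation}
The projection $P$ and fixed smooth radial frequency cutoffs are uniformly bounded on $\Z^\sigma$, by interpolation between the weights $1$ and $\jx$.

If $|\xi|\approx1$, the one-dimensional Sobolev inequality in the radial variable gives $|\widehat h|_\h(\xi)^2\lesssim\|h\|_2\|\jx h\|_2$. Applying this to each atom $\rho_jh$, we get
\begin{equation}\label{eq:trace}
|\widehat h(\xi)|\lesssim|\widehat h|_\h(\xi)\lesssim\|h\|_{\Z^{1/2}}\qquad(|\xi|\approx1).
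\end{equation}

The next lemma is Liu's moment inequality \cite[Lemma~2.1]{Liu} with general exponents.

\begin{lemma}[Annular norm from two moments]\label{lem:moment}
If $0<\sigma<n$ and $L\ge1$, then
\[
\|h\|_{\Z^\sigma}\lesssim L^\sigma\|h\|_2+L^{\sigma-n}\||x|^nh\|_2 .
\]
\end{lemma}

\begin{proof}
Use $\|\rho_jh\|_2\lesssim\|h\|_2$ when $2^j\le L$ and $\|\rho_jh\|_2\lesssim2^{-nj}\||x|^nh\|_2$ otherwise. Then sum the two geometric series.
\end{proof}

\subsection{A decomposition in time frequency}

We use an elementary form of Bourgain's Fourier restriction method \cite{Bourgain}. Let $\mu_0>0$ be the constant fixed in Lemma~\ref{lem:geom}. For a Hilbert space $Y$, an interval $I=[T,T']\subset[T,2T]$ and $U\in C^1(I;Y)$, set
\[
\|U\|_{\N(I;Y)}=\sup_{J\subset I,\ |\tau|\le\mu_0}\Big\|\int_Je^{-i\tau t}U'(t)\,dt\Big\|_Y+\|U'\|_{L^2(I;Y)},
\]
where $J$ runs over intervals.

\begin{lemma}\label{lem:time}
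On $I$ one has $U=U(T)+V+W$, where the decomposition does not depend on $Y$ and has these properties.
\begin{enumerate}
\item $V(t)=\int e^{i\tau t}\,d\nu(\tau)$ for a $Y$-valued measure $\nu$ on $[-\mu_0,\mu_0]$ of total variation $\lesssim\ell\|U\|_{\N(I;Y)}$.
\item $\|W\|_{L^2(I;Y)}\lesssim\|U\|_{\N(I;Y)}$.
\item If $\|S(t)h\|_{L^4(I;Y')}\lesssim\|h\|_Y$ for all $h$, then $\|S(t)W(t)\|_{L^4(I;Y')}\lesssim\|U\|_{\N(I;Y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\|U\|_{\N(I;Y)}=1$ and put $G(\tau)=\int_Ie^{-i\tau t}U'\,dt$. Then
\[
U(t)-U(T)=\frac1{2\pi}\int\frac{e^{i\tau t}-e^{i\tau T}}{i\tau}\,G(\tau)\,d\tau .
\]
Let $W_1$ be the contribution of $|\tau|<\mu_0T^{-2}$. It satisfies $W_1(T)=0$ and $\|W_1'\|_Y\lesssim T^{-2}$. Let $W_2$ be the contribution of the term $e^{i\tau t}$ on $|\tau|>\mu_0$. By Plancherel and Cauchy--Schwarz, $G(\tau)/\tau$ is bounded in $L^2\cap L^1$ on that set. Minkowski's inequality now shows that $W=W_1+W_2$ satisfies (2) and (3).

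The remaining terms form $V$, the time-independent ones being an atom of $\nu$ at $\tau=0$. Their total mass is $O(\ell)$ because $\|G(\tau)\|_Y\le1$ for $|\tau|\le\mu_0$.
\end{proof}

\section{The profile equation and the resonance geometry}\label{sec:res}

\subsection{The profile equation}

Define
\begin{align*}
Q_1^t(h,h')&=e^{-it\Delta}\big(e^{it\Delta}h\cdot e^{-it\omega}h'\big),\\
Q_2^t(h,h')&=e^{-it\Delta}\big(e^{it\Delta}h\cdot\overline{e^{-it\omega}h'}\big),\\
Q_3^t(h,h')&=\omega^{-1}e^{it\omega}\big(e^{it\Delta}h\cdot\overline{e^{it\Delta}h'}\big).
\end{align*}
For $U=(f,g)$, the system \eqref{eq:pde} becomes
\begin{equation}\label{eq:profile}
\partial_tf=-\tfrac i2\big(Q_1^t(f,g)+Q_2^t(f,g)\big),\qquad\partial_tg=i\lambda Q_3^t(f,f).
\end{equation}
Up to sign, all three terms have the phase \eqref{eq:phase}. The output frequency of $Q_1$, $Q_2$, $Q_3$ is $\xi$, $\zeta$, $\eta$, respectively.

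\subsection{Quadratic resonances}

\begin{lemma}\label{lem:geom}
There are $\beta>0$ and $0<\mu_0\le\min(1,m^2)/8$, depending only on $m$, such that $|\Phi|\le4\mu_0$ implies
\[
|\xi|\ge\tfrac12+4\beta,\qquad\langle\zeta\rangle\approx\langle\xi\rangle,\qquad\langle\xi\rangle^{-1}\lesssim|\eta|\lesssim\langle\xi\rangle .
\]
\end{lemma}

\begin{proof}
Let $a=|\eta|$. For some $c=c(m)>0$ we have $a^2+\omega(a)-a\ge c(1+a^2)$. If $8\mu_0\le c$, then
\[
2a|\xi|\ge2\xi\cdot\eta=\Phi+a^2+\omega(a)\ge a+\tfrac c2(1+a^2)\ge(1+c)a.
\]
In particular $a\neq0$, and the first claim holds with $\beta=c/8$. The other two follow from
\[
m/2\le|\xi|^2-|\zeta|^2=\omega(a)+\Phi\lesssim1+|\xi|+|\zeta|
\]
and $|\xi|^2-|\zeta|^2\le a(|\xi|+|\zeta|)$.
\end{proof}

The first inequality is the Cherenkov condition: the wave of frequency $\xi$ is faster than every Klein--Gordon wave. Let $\Pi$ be a smooth radial frequency cutoff, equal to $1$ on $|\xi|\le\frac12+2\beta$ and supported in $|\xi|\le\frac12+3\beta$. We call $\Pi f$ the slow part of $f$.

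\subsection{The working bilinear operators}

Fix a real Schwartz function $\varphi$ with $\int\varphi=1$ and Fourier support in $[-\mu_0,\mu_0]$. For an interval $J\subset[T,2T]$ and $|\mu|\le3\mu_0$, put $\theta=\mathbf 1_J*\varphi$ and
\[
B_n(h,h')=\int_\R\theta(t)e^{i\mu t}Q_n^t(h,h')\,dt,\qquad n=1,2,3.
\]
All our estimates are uniform in $J$ and $\mu$. Outside $I^*$ we have $|\theta(t)|\lesssim_M(T+|t|)^{-M}$ for every $M$.

Pair $B_n(h,h')$ with a lift in $L^2(\R^2;\h)$. Up to conjugation, the sign of $\mu$, and the factor $\omega^{-1}$ in $Q_3$, the result has the form
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda(h_1,h_2,h_3)&=\iint\theta(t)e^{i\mu t}\,[e^{it\Delta}h_1,e^{it\Delta}h_2,e^{-it\omega}h_3]\,dx\,dt\\
&=c\iint K(\Phi+\mu)\,[\widehat h_1(\xi),\widehat h_2(\zeta),\widehat h_3(\eta)]\,d\zeta\,d\eta ,
\end{aligned}
\end{equation}
with the test function in the $n$th position. Here $[\cdot,\cdot,\cdot]$ is a bounded form on $\h^3$, antilinear in the first entry and linear in the other two. The kernel $K(\alpha)=\int\theta e^{it\alpha}dt$ satisfies
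\begin{equation}\label{eq:K}
\operatorname{supp}K\subset[-\mu_0,\mu_0],\qquad|K|\lesssim T,\qquad\textstyle\int|K|\lesssim\ell .
\end{equation}
Thus Lemma~\ref{lem:geom} applies on the support of the integrand. In particular,
\begin{equation}\label{eq:sep}
\Pi B_1(h,h')=0,\qquad B_2(h,h')=B_2((1-\Pi)h,h').
\end{equation}

\subsection{Coordinates on the level sets}

Write $\eta=ae$ and $\zeta=pe+ye^\perp$ with $|e|=1$. On the level set $\Phi=\alpha$, the components of $\zeta$ and $\xi$ along $e$ are
\[
p(a)=\frac{\omega(a)+\alpha}{2a}-\frac a2,\qquad q(a)=\frac{\omega(a)+\alpha}{2a}+\frac a2 .
\]
The radii $r_1=|\xi|$ and $r_2=|\zeta|$ therefore satisfy
\begin{equation}\label{eq:radii}
r_1^2=q^2+y^2,\qquad r_2^2=p^2+y^2,\qquad r_1^2-r_2^2=\omega(a)+\alpha .
\end{equation}
For radial functions $F_i\ge0$, a change of variables gives
\begin{equation}\label{eq:coarea}
\iint|K(\Phi+\mu)|F_1F_2F_3\,d\zeta\,d\eta
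=\pi\int|K(\alpha+\mu)|\iint F_1(r_1)F_2(r_2)F_3(a)\,da\,dy\,d\alpha .
\end{equation}

\section{A priori estimates and proof of the main theorem}\label{sec:apriori}

\subsection{The analytic lemmas}

The first lemma is proved in Section~\ref{sec:one}, and the next two in Section~\ref{sec:space}.

\begin{lemma}[One-sided estimates]\label{lem:one}
There is an absolute $\gamma\in(0,1/10)$ such that, for $n=1,2,3$,
\begin{align}
\|B_n(h,h')\|_2&\lesssim\ell^2\|h\|_2\|h'\|_2,\label{eq:one1}\\
\|B_n(h,h')\|_2&\lesssim T^{-\gamma}\|h\|_2\|h'\|_{\Z^{1/4}},\label{eq:one2}\\
\|B_n(h,h')\|_2&\lesssim T^{-\gamma}\|h\|_{\Z^{1/4}}\|h'\|_2.\label{eq:one3}
\end{align}
The bounds \eqref{eq:one1} and \eqref{eq:one2} also hold with $\|h\|_{s,2}$ on the right and $\|\cdot\|_{s,2}$ on the left, or $\|\cdot\|_{s+1/2,2}$ on the left if $n=3$.
\end{lemma}

\begin{lemma}[Space-nonresonant terms]\label{lem:nonres}
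Each of $B_1((1-\Pi)Ph,Ph')$, $B_2(Ph,Ph')$ and $B_3(Ph,Ph')$ is bounded in $\|\cdot\|_2$ by a constant times
\[
T^{-1/2-\gamma+2\delta}\|h\|_{\Z^{1/2-\delta}}\|h'\|_{\Z^{1/2-\delta}}.
\]
\end{lemma}

\begin{lemma}[The resonant term]\label{lem:res}
One has
\[
\|B_1(Ph,Ph')\|_2\lesssim T^{-1/2+2\kappa}\|h\|_{\Z^{1/2}}\|h'\|_{\Z^{1/2}}.
\]
\end{lemma}

We also need the local theory and a crude bound for one high moment.

\begin{lemma}[Local theory and moments]\label{lem:local}
For small $\eps$ there is a unique maximal solution $U\in C^1([0,T_{\max});\Sigma^k)$ of \eqref{eq:profile}. It satisfies $T_{\max}>1$ and $\|U(t)-U(0)\|_{\Sigma^k}\lesssim\eps^2$ on $[0,1]$, and it continues as long as $\|U\|_{H^2}$ is bounded. If $\|U\|_{H^s}\lesssim\eps$ on $[0,t]$, then
\begin{equation}\label{eq:mom}
\|\jx^{s-2}U(t)\|_2\lesssim\eps\langle t\rangle^{s+1}.
\end{equation}
\end{lemma}

\begin{proof}
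The group $S(t)$ is strongly continuous on $\Sigma^k$, and
\[
\|hh'\|_{\Sigma^k}\lesssim\|h\|_{L^\infty}\|h'\|_{\Sigma^k}+\|h\|_{\Sigma^k}\|h'\|_{L^\infty}.
\]
The assertions before \eqref{eq:mom} follow by contraction and Gronwall's inequality.

Let $M(t)=\|\jx^su(t)\|_{L^2}$. Since $\phi$ is real, \eqref{eq:NP} gives
\[
M'\lesssim\|\jx^{s-1}\nabla u\|_{L^2}\lesssim M^{1-1/s}\eps^{1/s}.
\]
Hence $M\lesssim\eps\langle t\rangle^s$. Differentiating $e^{it|\xi|^2}\widehat u$ and using \eqref{eq:NP}, we get $\|\jx^sf\|_{L^2}\lesssim\eps\langle t\rangle^s$. All derivatives of $\omega$ of positive order are bounded, so
\[
\|\jx^s\partial_tg\|_{L^2}\lesssim\|u\|_{L^\infty}\big(M+\langle t\rangle^s\|u\|_{L^2}\big)\lesssim\eps\langle t\rangle^s.
\]
Thus $\|\jx^sU\|_{L^2}\lesssim\eps\langle t\rangle^{s+1}$. Since $|\Omega U|\le|x||\nabla U|$, one more use of \eqref{eq:NP} gives \eqref{eq:mom}.
\end{proof}

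\subsection{The a priori inequality}

Let $1\le T_*<T_{\max}$ and $0<\eps_1\le1$. For dyadic $T\le T_*$ write $I=[T,2T]\cap[1,T_*]$. Our bootstrap hypotheses are
\begin{gather}
\|U(t)\|_X+\|U(t)\|_{\Z^{1/2-\delta}}+\|(\Pi f,g)(t)\|_{\Z^{1/2+\delta}}\le\eps_1\qquad(1\le t\le T_*),\label{eq:H1}\\
\|U\|_{\N(I;L^2)}\le\eps_1T^{-1/2+2\delta},\qquad\|U\|_{\N(I;X)}\le\eps_1\qquad(T\le T_*).\label{eq:H2}
\end{gather}
In \eqref{eq:H2}, $L^2$ carries the norm $\|\cdot\|_2$.

\begin{proposition}\label{prop:apriori}
Assume \eqref{eq:H1} and \eqref{eq:H2}. Let $J\subset I$ be an interval, let $|\tau|\le\mu_0$, and define $B_1$ with $\mu=-\tau$. Then
\begin{equation}\label{eq:key}
\int_Je^{-i\tau t}U'\,dt=\Big(-\tfrac i2B_1\big(P\Pi f(T),Pg(T)\big),\,0\Big)+\mathcal E,\qquad\|\mathcal E\|_2\lesssim\eps_1^2T^{-1/2-2\delta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:improved}
\|U\|_{\N(I;L^2)}\lesssim\eps_1^2T^{-1/2+2\delta},\qquad\|U\|_{\N(I;X)}\lesssim\eps_1^2T^{-\gamma/2}.
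\end{equation}
\end{proposition}

\begin{proof}
Decompose $U=U^\flat+W$ on $I$ by Lemma~\ref{lem:time}, where $U^\flat=U(T)+V$ is defined for all $t\in\R$.

\emph{Step 1: $L^4$ bounds.} Let $U_j=\rho_jU(T)$ and $t\in I^*$. Interpolation of \eqref{eq:disp} with $L^2$ conservation gives
\[
\|S(t)PU_j\|_4\lesssim T^{\kappa-1/2}\|U_j\|_{4/3}\lesssim T^\kappa(2^j/T)^{1/2}\|U_j\|_2.
\]
Together with Bernstein's inequality and \eqref{eq:str}, this yields
\begin{align*}
\|S(t)PU_j\|_4&\lesssim T^\kappa\min(1,2^j/T)^{1/2}\|U_j\|_2,\\
\|SPU_j\|_{L^4(I^*\times\R^2)}&\lesssim T^\kappa\min(1,2^j/\sqrt T)^{1/2}\|U_j\|_2 .
\end{align*}
We sum in $j$ using \eqref{eq:H1}. The part $(1-P)U(T)$ is $O(\eps_1T^{-10})$ in $\|\cdot\|_{2,2}$. Interpolation between the two bounds in \eqref{eq:H2} shows that the $\N$ norm of $U$ based on $\|\cdot\|_{1,2}$ is $\lesssim\ell^{-1}\eps_1T^{-1/2+3\delta}$. Lemma~\ref{lem:time} then controls $V$ and $W$, and we obtain
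\begin{gather}
\sup_{t\in I^*}\|S(t)U^\flat(t)\|_4\lesssim\eps_1T^{-1/2+3\delta},\qquad
\|W\|_{L^2(I\times\R^2)}\lesssim\eps_1T^{-1/2+2\delta},\label{eq:L4a}\\
\|SU^\flat\|_{L^4(I^*\times\R^2)}+\|SU\|_{L^4(I\times\R^2)}\lesssim\eps_1T^{-1/4+\delta/2+\kappa}.\label{eq:L4b}
\end{gather}

With up to $s$ spatial derivatives, the three space--time norms here are $O(\ell\eps_1)$. By interpolation, with up to $s/2$ derivatives they are $O(\eps_1T^{-1/9})$. In each term of Leibniz's rule one factor carries at most $s/2$ derivatives. H\"older's inequality in \eqref{eq:profile} therefore gives
\begin{equation}\label{eq:L2}
\|U'\|_{L^2(I\times\R^2)}\lesssim\eps_1^2T^{-1/2+2\delta},\qquad\|U'\|_{L^2(I;X)}\lesssim\eps_1^2T^{-1/10}.
\end{equation}

\emph{Step 2: reduction to free waves.} Insert \eqref{eq:profile} into $\int_Je^{-i\tau t}U'dt$ and replace $U$ by $U^\flat$. Each error term has one factor $SW$ and one factor $SU$ or $SU^\flat$. By the dual form of \eqref{eq:str}, it is bounded by the $L^{4/3}_{t,x}$ norm of their product. In the second component, the factor $\omega^{-1}$ pays for the half derivative in \eqref{eq:str} and for the half derivative in $X$. Step~1 shows that the error is $O(\eps_1^2T^{-3/4+3\delta})$ in $\|\cdot\|_2$ and $O(\eps_1^2T^{-1/10})$ in $X$.

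Next replace $\mathbf 1_J$ by $\theta$. The difference is bounded in $L^1_t\cap L^2_t$ and is negligible outside $I^*$. By the first bound in \eqref{eq:L4a}, the error is $O(\eps_1^2T^{-1+6\delta})$ in $\|\cdot\|_2$. By the argument for \eqref{eq:L2}, it is $O(\eps_1^2T^{-1/10})$ in $X$.

We are left with a superposition of terms $B_n(h,h')$ with $|\mu|\le3\mu_0$. Each input comes either from $U(T)$ or from the measure $\nu$. The total variation of $\nu$ is $O(\ell\eps_1T^{-1/2+2\delta})$ in $\|\cdot\|_2$ and $O(\ell\eps_1)$ in $X$.

\emph{Step 3: the $X$ norm.} Apply the Sobolev version of \eqref{eq:one2} if $h'$ comes from $U(T)$, and that of \eqref{eq:one1} if it comes from $\nu$. The total is $O(\ell^4\eps_1^2T^{-\gamma})$. Together with Step~2 and \eqref{eq:L2}, this proves the second bound in \eqref{eq:improved}.

\emph{Step 4: the $L^2$ norm.} By \eqref{eq:one1}, the terms with both inputs from $\nu$ contribute $O(\eps_1^2T^{-1+5\delta})$. By \eqref{eq:one2} and \eqref{eq:one3}, those with exactly one input from $\nu$ contribute $O(\ell\eps_1^2T^{-1/2-\gamma+2\delta})$.

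If both inputs come from $U(T)$, then \eqref{eq:one1} allows us to insert $P$ in front of each, with error $O(\eps_1^2T^{-9})$. Lemma~\ref{lem:nonres} bounds all the resulting terms except $B_1(P\Pi f(T),Pg(T))$. Since $\gamma\ge10\delta$, this proves \eqref{eq:key}. Lemma~\ref{lem:res} and \eqref{eq:L2} now give the first bound in \eqref{eq:improved}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume $\eps>0$, and we take $\eps_1=\eps^{1/2}$. By Lemma~\ref{lem:local}, the hypotheses \eqref{eq:H1} and \eqref{eq:H2} hold for $T_*$ close to $1$, and the quantities in them depend continuously on $T_*$. We show that they imply the same bounds with $C\eps$ in place of $\eps_1$.

For \eqref{eq:H2} this is \eqref{eq:improved}. For \eqref{eq:H1}, write
\[
U(t)=U(1)+\sum_{T\le t}D_T,\qquad D_T=(D_Tf,D_Tg)=U(\min(2T,t))-U(T).
\]
By \eqref{eq:improved}, $\|D_T\|_X\lesssim\eps T^{-\gamma/2}$. Thus $\|U(t)\|_X\lesssim\eps$, and \eqref{eq:mom} applies. From \eqref{eq:key}, Lemma~\ref{lem:res} and \eqref{eq:sep} we get
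\begin{equation}\label{eq:incr}
\|D_T\|_2\lesssim\eps_1^2T^{-1/2+2\kappa},\qquad\|(\Pi D_Tf,D_Tg)\|_2\lesssim\eps_1^2T^{-1/2-2\delta}.
\end{equation}
Apply Lemma~\ref{lem:moment} with $n=s-2$ and $L=T^{1+\kappa}$. By \eqref{eq:mom}, the moment term is $\lesssim\eps L^{3-s}T^{s+1}\le\eps T^{-1}$. Hence
\begin{equation}\label{eq:Zincr}
\|D_T\|_{\Z^{1/2-\delta}}+\|(\Pi D_Tf,D_Tg)\|_{\Z^{1/2+\delta}}\lesssim\eps T^{-\delta/2}.
\end{equation}
This is summable over dyadic $T$, which improves \eqref{eq:H1}.

For small $\eps$, continuity and Lemma~\ref{lem:local} give $T_{\max}=\infty$, with \eqref{eq:H1} and \eqref{eq:H2} valid for all time with $\eps_1=C\eps$. This proves \eqref{eq:main1}. The argument of Step~1, applied to $U(t)$, gives $\|S(t)PU(t)\|_4\lesssim\eps T^{-1/2+\delta+\kappa}$ for $t\in[T,2T]$. Bernstein's inequality and the $X$ bound then yield \eqref{eq:main2}. Finally, by \eqref{eq:incr}, $U(t)$ has a limit $U_+=(f_+,g_+)$ with
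\[
\|U(t)-U_+\|_2\lesssim\eps^2\langle t\rangle^{-1/2+2\kappa}.
\]
Interpolation with the $X$ bound proves \eqref{eq:main3}.
\end{proof}

\section{The one-sided estimates}\label{sec:one}

\subsection{A trilinear inequality for radial functions}

\begin{lemma}\label{lem:radial}
Let $F_1,F_2,F_3\ge0$ be radial and let $N\ge1$. Then
\[
\iint_{\langle\xi\rangle\approx N}|K(\Phi+\mu)|\,F_1(\xi)F_2(\zeta)F_3(\eta)\,d\zeta\,d\eta\lesssim\frac{\log^2(2TN)}N\prod_{i=1}^3\|F_i\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Normalize $\|F_i\|_{L^2}=1$ and put $y_0=(TN)^{-4}$. By Lemma~\ref{lem:geom} we may assume that $F_1$ is supported in $|\xi|\ge1/2$ and that $N^{-1}\lesssim a\lesssim N$.

For fixed $\eta$, the $L^2$ norm of $F_1$ on the strip $|y|\le y_0$ is $O(y_0^{1/2})$, because $F_1$ is radial. By \eqref{eq:K}, this region contributes
\[
\lesssim Ty_0^{1/2}\|F_3\|_{L^1(a\lesssim N)}\lesssim N^{-1}.
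\]
In view of \eqref{eq:coarea}, it remains to show for $|\alpha|\le4\mu_0$ that
\[
\mathcal I:=\iint_{y\ge y_0}F_1(r_1)F_2(r_2)F_3(a)\,da\,dy\lesssim N^{-1}\log^{1/2}(2TN).
\]

Suppose first that $N\le N_0$, where $N_0=N_0(m)$ is large. Then $a\approx1$ and $y\lesssim1$. By \eqref{eq:radii}, the map $(a,y)\mapsto(r_1^2,r_2^2)$ is injective for $y>0$, with Jacobian $2y\,\omega'(a)\approx y$. Therefore
\[
\mathcal I^2\le\iint F_3(a)^2\,\frac{da\,dy}y\ \iint F_1(r_1)^2F_2(r_2)^2\,y\,da\,dy\lesssim\log(2T).
\]

Now let $N>N_0$, so that $r_1\approx r_2\approx N$. We use
\[
\mathcal I^2\le\iint F_3F_1^2\,da\,dy\ \iint F_3F_2^2\,da\,dy .
\]
In the last factor substitute $dy=r_2\,dr_2/y$ and apply Cauchy--Schwarz in $a$. The factor is at most a constant times
\[
\sup_{r_2\approx N}\Big(\int\frac{da}{a\,(r_2^2-p(a)^2)}\Big)^{1/2},
\]
the integral being over $N^{-1}\lesssim a\lesssim N$ and $r_2^2-p^2\ge y_0^2$.

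The part of this integral where $|p|\le r_2/2$ is $O(N^{-2}\log N)$. Where $|p|>r_2/2$, either $a\approx N^{-1}$ or $a\approx N$. In each of these ranges $p$ is monotone and $|ap'(a)|\approx N$, so this part is
\[
\lesssim N^{-1}\int\frac{dp}{r_2^2-p^2}\lesssim N^{-2}\log(2TN).
\]
The function $q$ has the same properties, so the factor containing $F_1$ obeys the same bound.
\end{proof}

\subsection{A gain for a localized wave}

\begin{lemma}\label{lem:ray}
Suppose that $\widehat h_1,\widehat h_2,\widehat h_3$ are supported in the ball of radius $N\ge1$. Then, for each $i\in\{1,2,3\}$,
\[
|\Lambda(h_1,h_2,h_3)|\lesssim N^CT^{-1/32}\|h_i\|_1\prod_{j\ne i}\|h_j\|_2 .
\]
\end{lemma}

\begin{proof}
We prove this for arbitrary $\h$-valued functions. Bernstein's inequality gives the bound $TN^2$, so we may assume that $T$ is large and $N\le T^{1/8}$. Normalize the three norms to be $1$.

\emph{Step 1: reductions.} Write $h_i$ as a superposition of translates of $P_{\le N}\delta_0$. Since $\Lambda$ is translation invariant, we may assume that the $i$th wave is a fixed unit vector of $\h$ times the scalar free wave $E$ with data $P_{\le N}\delta_0$. By \eqref{eq:disp}, $|E|\lesssim N^2\langle t\rangle^{-1}$.

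Replace $\theta$ by $\mathbf 1_J*T^{-1/2}\varphi(T^{-1/2}\cdot)$. The difference has $L^1$ norm $O(T^{1/2})$ and is negligible outside $I^*$, so the error is $O(N^2T^{-1/2})$. Now only frequencies with
\begin{equation}\label{eq:active}
|\Phi+\mu|\le\mu_0T^{-1/2}
\end{equation}
interact. They satisfy the conclusions of Lemma~\ref{lem:geom}.

\emph{Step 2: frequency squares.} Let $\psi$ be the first wave if $i\ne1$, and the second wave if $i=1$. In both cases $\psi$ is a Schr\"odinger wave. Let $\psi'$ be the remaining wave. Take a smooth partition of unity into frequency squares of side $d=T^{-1/4}$, and write
\[
E=\sum E_A,\qquad\psi=\sum\psi_{A'},\qquad\psi'=\sum\psi'_{A''}.
\]
Call $(A,A')$ \emph{active} if these squares contain frequencies satisfying \eqref{eq:active}. In an interacting triple, any two of the squares determine the third up to $O(1)$ choices.

Let $z_A$ be the group velocity of $E$ at the center of $A$. We have $|E_A|\lesssim N^2T^{-1}$ for $t\in I^*$. Since $Td^2=T^{1/2}$, nonstationary phase shows that $E_A=O(T^{-100})$ for $t\in I^*$ outside the cone
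\[
\Gamma_A=\{(t,x):t\in I^*,\ |x/t-z_A|\le C_1d\},
\]
where $C_1$ is a large constant. Group velocities of two frequencies at distance $r$ differ by $\gtrsim N^{-3}r$, so each point lies in $O(N^C)$ of these cones.

Let $\Gamma(A')$ be the union of the $\Gamma_A$ with $(A,A')$ active. Up to a negligible error, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\begin{aligned}
|\Lambda|&\lesssim\frac{N^2}T\Big(\sum_{(A,A')\text{ active}}\|\psi_{A'}\|_{L^2(\Gamma_A)}^2\Big)^{1/2}\Big(\sum_{A,A''}\|\psi'_{A''}\|_{L^2(\Gamma_A)}^2\Big)^{1/2}\\
&\lesssim N^CT^{-1/2}\Big(\sum_{A'}\|\psi_{A'}\|_{L^2(\Gamma(A'))}^2\Big)^{1/2}.
\end{aligned}
\end{equation}

\emph{Step 3: time spent in resonance.} Fix $A'$, with center $\xi'$. We claim that, for every $x_0\in\R^2$, the ray $x_0+2t\xi'$ lies within distance $O(dT)$ of the time-$t$ section of $\Gamma(A')$ only for a set of $t\in I^*$ of measure $O(N^Cd^{1/4}T)$.

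Put $z(t)=2\xi'+x_0/t$. At such a time, $z(t)$ is within $O(d)$ of the group velocity of $E$ at a frequency triple satisfying \eqref{eq:active}. The frequency of $\psi$ in this triple is within $O(d)$ of $\xi'$. By Lemma~\ref{lem:geom}, the velocities of $E$ and $\psi$ differ by $|2\xi-\nabla\omega(\eta)|\ge8\beta$ if $i=3$, and by $2|\eta|\gtrsim N^{-1}$ otherwise. Hence $|x_0|\gtrsim T/N$, and for $t\in I^*$ the point $z(t)$ moves monotonically along a line with speed $\gtrsim(NT)^{-1}$.

Express the relation $\Phi=\alpha$, where $\alpha=-\mu$, in terms of the velocity $z$ of $E$, and square it. For $i=3$, use $\eta=\omega z$ and $\omega^2=m^2/(1-|z|^2)$. The result is $\mathcal P(z)=0$, where
\begin{align*}
\mathcal P(z)&=m^2(2\xi'\cdot z-1)^2(1-|z|^2)-\big(m^2|z|^2+\alpha(1-|z|^2)\big)^2&&(i=3),\\
\mathcal P(z)&=\big(\pm(|z|^2/4-|\xi'|^2)-\alpha\big)^2-m^2-|z/2-\xi'|^2&&(i=1,2).
\end{align*}
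Thus $|\mathcal P(z(t))|\lesssim N^Cd$ at the times in question.

On a line with unit direction $e$, $\mathcal P$ is a quartic polynomial. Its leading coefficient is $-4m^2(\xi'\cdot e)^2-(m^2-\alpha)^2$ for $i=3$, and $1/16$ otherwise. In both cases it is bounded away from zero. Every point of the line with $|\mathcal P|\lesssim N^Cd$ is therefore within $O(N^Cd^{1/4})$ of one of four complex roots. The claim follows from the lower bound on the speed of $z(t)$.

\emph{Step 4: conclusion.} The Schr\"odinger kernel localized to a fixed dilate of $A'$ is negligible outside $|x-2t\xi'|\lesssim dT$, for $t\in I^*$. Cut $\psi_{A'}(0)$ into pieces supported on spatial squares of side $dT$, and apply this localized propagator to each piece. Up to negligible tails, each piece stays within $O(dT)$ of one ray, and at each time the pieces have bounded overlap. Step~3 and $L^2$ conservation give
\[
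\|\psi_{A'}\|_{L^2(\Gamma(A'))}^2\lesssim N^Cd^{1/4}T\,\|\psi_{A'}(0)\|_2^2 .
\]
Inserting this in \eqref{eq:CS}, we obtain $|\Lambda|\lesssim N^Cd^{1/8}=N^CT^{-1/32}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}

\begin{proof}
Write $\Lambda=\sum_N\Lambda_N$, where $\Lambda_N=\Lambda(P_Nh_1,h_2,h_3)$. By Lemma~\ref{lem:geom}, $\Lambda_N$ involves only $\langle\zeta\rangle\approx N$ and $|\eta|\lesssim N$. Since the $h_i$ are lifts, the functions $|\widehat h_i|_\h$ are radial, and Lemma~\ref{lem:radial} gives
\begin{equation}\label{eq:LN}
|\Lambda_N|\lesssim\ell^2N^{-1/2}\prod_j\|h_j\|_2 .
\end{equation}

Now split $h_i$ with the cutoff $\rho(x/R)$, where $R=T^{1/32}$. Apply Lemma~\ref{lem:ray} to the inner part and \eqref{eq:LN} to the outer part. By \eqref{eq:inout},
\[
|\Lambda_N|\lesssim\ell^2N^CT^{-1/128}\|h_i\|_{\Z^{1/4}}\prod_{j\ne i}\|h_j\|_2 .
\]
A weighted geometric mean with \eqref{eq:LN} replaces $\ell^2N^CT^{-1/128}$ by $N^{-1/4}T^{-\gamma}$, for an absolute $\gamma>0$. Summation in $N$ and duality prove \eqref{eq:one1}--\eqref{eq:one3}.

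For the Sobolev versions, observe that $h$ always occupies the first or second position in $\Lambda_N$, so its frequency is comparable to $N$. The weight on the output, including the factor $\omega^{-1}$ when $n=3$, is $O(N^s)$. It can therefore be moved onto $h$.
\end{proof}

\section{The space-nonresonant and resonant terms}\label{sec:space}

Both lemmas of this section are trivial for bounded $T$, by \eqref{eq:one1}. We assume that $T$ is large.

\subsection{Nonstationary phase}

As in \cite{Liu}, we include the positions of the inputs in the phase. If a symbol $\mathfrak m$ is inserted in the Fourier integral defining $B_n$, we denote the resulting operator by $B_n^{\mathfrak m}$. Its output frequency is kept fixed in the derivatives below.

\begin{lemma}\label{lem:nonstat}
Let $T^{-1/2+\kappa}\le d\le1$. Suppose that the derivatives of $\mathfrak m$ of order $j\ge0$ in the integration variable are $O(d^{-j})$, and that on its support the group velocities of the two inputs differ by at least $d$. If $h$ and $h'$ are supported in $|x|\le Td/10$, then
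\[
\|B_n^{\mathfrak m}(Ph,Ph')\|_2\lesssim T^{-10}\|h\|_2\|h'\|_2 .
\]
\end{lemma}

\begin{proof}
Fix $t\in I^*$, and write $\widehat h$ and $\widehat{h'}$ as integrals over $x,x'\in\R^2$. In the integration variable, the gradient of $\Phi$ is, up to sign, the difference of the two group velocities. The complete phase therefore has a gradient of size at least
\[
td-|x|-|x'|\ge Td/4 .
\]
Its higher derivatives are $O(T)$. Each integration by parts gains a factor $(Td^2)^{-1}\le T^{-2\kappa}$. The remaining integrations cost a fixed power of $T$, and times outside $I^*$ are negligible.
\end{proof}

For a given $d$, put $h^{\rm in}=\rho(20x/(Td))h$ and $h^{\rm out}=h-h^{\rm in}$. By \eqref{eq:inout},
\begin{equation}\label{eq:out}
\|h^{\rm out}\|_2\lesssim(Td)^{-\sigma}\|h\|_{\Z^\sigma}.
\end{equation}

\subsection{The space-nonresonant terms}

\begin{proof}[Proof of Lemma~\ref{lem:nonres}]
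By \eqref{eq:sep}, both $B_1((1-\Pi)Ph,Ph')$ and $B_2(Ph,Ph')$ carry the multiplier $1-\Pi$ on the Schr\"odinger input. On its support the input velocities differ by at least $4\beta$.

For $B_3(Ph,Ph')$, Lemma~\ref{lem:geom} restricts the output to $|\eta|\gtrsim T^{-\kappa}$, and the input velocities differ by $2|\eta|$.

In all three cases Lemma~\ref{lem:nonstat} applies to the pair $(h^{\rm in},h'^{\,\rm in})$ with $d=cT^{-\kappa}$. Each remaining term contains an outer input. We measure that input in $\|\cdot\|_2$ and the other in $\Z^{1/4}$. By \eqref{eq:one2}, \eqref{eq:one3} and \eqref{eq:out}, these terms are bounded by
\[
T^{-\gamma}\,T^{-(1-\kappa)(1/2-\delta)}\|h\|_{\Z^{1/2-\delta}}\|h'\|_{\Z^{1/2-\delta}}.\qedhere
\]
\end{proof}

\subsection{The resonant term}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Normalize $\|h\|_{\Z^{1/2}}=\|h'\|_{\Z^{1/2}}=1$. Let $D=2\zeta-\nabla\omega(\eta)$ be the difference of the input velocities, and let $d_0=d_0(m)$ be small. Take a smooth partition of unity in $|D|$ with $O(\ell)$ pieces:
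\begin{itemize}
\item one piece supported in $|D|\ge d_0$;
\item pieces supported in $d\le|D|\le4d$, for dyadic $d$ with $T^{-1/2+\kappa}\le d\le d_0$;
\item one piece supported in $|D|\lesssim T^{-1/2+\kappa}$.
\end{itemize}
These symbols are rotation invariant.

For the first piece, split the inputs with $d=d_0$. The inner--inner term is negligible by Lemma~\ref{lem:nonstat}. Lemma~\ref{lem:radial} involves only absolute values, so it applies with any bounded symbol. With \eqref{eq:out}, it bounds the other terms by $\ell^2T^{-1/2}$.

Consider next a symbol $\mathfrak m$ supported in $|D|\lesssim d\le d_0$. There $|\zeta|\le1$, so Lemma~\ref{lem:geom} gives $a\approx r_1\approx1$. On the level set $\Phi=\alpha$,
\[
D=\frac{k_\alpha(a)}a\,e+2ye^\perp,\qquad q'(a)=-\frac{k_\alpha(a)}{2a^2},\qquad k_\alpha(a):=\frac{m^2}{\omega(a)}+\alpha-a^2 .
\]
We have $k_\alpha(0)\ge m/2$ and $k_\alpha'\le-2a$. Thus $k_\alpha$ has a unique zero $a_\alpha\approx1$, and the support of $\mathfrak m$ lies in a square
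\[
\mathcal S=\{|a-a_\alpha|+|y|\lesssim d\}.
\]

At the center of $\mathcal S$ we have $p=\omega'(a_\alpha)/2\approx1$ and $p'=-1$. Hence $r_2\approx1$ and $|\partial_ar_2|\approx1$ on $\mathcal S$. The function $r_1^2=q(a)^2+y^2$ has a nondegenerate minimum at the center. By the Morse lemma in two variables, the image of $da\,dy$ under $r_1^2$ has bounded density. These statements are uniform in $|\alpha|\le4\mu_0$. For radial $F_i$ it follows that
\begin{gather*}
\iint_{\mathcal S}F_1(r_1)^2\,da\,dy\lesssim\|F_1\|_{L^2}^2,\\
\iint_{\mathcal S}F_2(r_2)^2\,da\,dy\lesssim d\|F_2\|_{L^2}^2,\qquad
\iint_{\mathcal S}F_3(a)^2\,da\,dy\lesssim d\|F_3\|_{L^2}^2 .
\end{gather*}
Insert these bounds in \eqref{eq:coarea}, and estimate one or both inputs pointwise by \eqref{eq:trace}. For any inputs $h_2,h_3$, duality gives
\begin{equation}\label{eq:three}
\begin{aligned}
\|B_1^{\mathfrak m}(h_2,h_3)\|_2\lesssim\ell\min\big\{&d^{1/2}\|h_2\|_2\|h_3\|_{\Z^{1/2}},\ d^{1/2}\|h_2\|_{\Z^{1/2}}\|h_3\|_2,\\
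&d\,\|h_2\|_{\Z^{1/2}}\|h_3\|_{\Z^{1/2}}\big\}.
\end{aligned}
\end{equation}

On the piece $d\le|D|\le4d$, the inner--inner term is negligible by Lemma~\ref{lem:nonstat}. By \eqref{eq:out} and the first two bounds in \eqref{eq:three}, the other terms are
\[
\lesssim\ell\,d^{1/2}(Td)^{-1/2}=\ell\,T^{-1/2}.
\]
On the last piece, the third bound in \eqref{eq:three} gives $\ell\,T^{-1/2+\kappa}$. Summing over the pieces proves the lemma.
\end{proof}

\appendix

\section{Optimality of the scattering rate}\label{app}

\begin{proposition}\label{prop:sharp}
There is $c>0$, depending only on $m$, such that the solutions of Theorem~\ref{thm:main} satisfy, along dyadic $T$,
\[
\liminf_{T\to\infty}T^{1/2}\|f(2T)-f(T)\|_{L^2}\ge c\,\Big(\int_{|e|=1}|\widehat f_+(b_0e)\,\widehat g_+(a_0e)|^2\,de\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $L=T^{1/100}$, $h=\rho(x/L)\Pi f(T)$ and $h'=\rho(x/L)g(T)$. By \eqref{eq:H1}, the discarded parts are $O(L^{-\delta})=o(T^{-2\kappa})$ in $\Z^{1/2}$. Use \eqref{eq:key} with $\tau=0$ and $J=[T,2T]$, together with Lemma~\ref{lem:res}. This gives
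\[
f(2T)-f(T)=-\tfrac i2B_1(Ph,Ph')+o(T^{-1/2})\quad\text{in }L^2 .
\]

For fixed $\xi$, the phase $\Phi$ is uniformly concave in $\eta$. Let $\eta(\xi)$ be its critical point and $\Psi(\xi)$ its critical value. By \eqref{eq:circle}, for $\xi=(a_0+b_0)e$ we have $\eta(\xi)=a_0e$ and $\Psi(\xi)=0$. Hence $|\Psi|\le1/(10T)$ on a shell $\big||\xi|-a_0-b_0\big|\le c/T$.

For $\xi$ in this shell, \eqref{eq:K} confines $\eta$ to a fixed ball. We may therefore drop $P$ and insert a fixed smooth cutoff in $\eta$. The amplitude $\widehat h(\xi-\eta)\widehat{h'}(\eta)$ has $C^4$ norm $O(L^6)$. Stationary phase \cite[Theorem~7.7.5]{Hor} gives
\[
\widehat{B_1(Ph,Ph')}(\xi)=A(\xi)\,\widehat h(\xi-\eta(\xi))\,\widehat{h'}(\eta(\xi))\int_{I^*}\theta(t)e^{it\Psi(\xi)}\frac{dt}t+O(T^{-1}L^6),
\]
where $|A|\approx1$. For large $T$, the time integral has modulus at least $1/2$ on the shell.

By \eqref{eq:Zincr}, $(h,h')\to(\Pi f_+,g_+)$ in $\Z^{1/2}$. By \eqref{eq:trace}, the Fourier transforms converge uniformly on compact annuli to continuous limits. Since $b_0<1/2$, the cutoff $\Pi$ equals $1$ near $|\zeta|=b_0$. Integration over the shell, whose width is comparable to $1/T$, finishes the proof.
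\end{proof}

To deduce Remark~\ref{rem:sharp}, note that the difference between $(\Pi f_+,g_+)$ and $(\Pi u_0,v(0))$ is $O(\eps^2)$ in $\|\cdot\|_2$ and $O(\eps)$ in $\Z^{1/2+\delta}$. By interpolation it is $o(\eps)$ in $\Z^{1/2}$. For the data in the remark, \eqref{eq:trace} then shows that the right-hand side in Proposition~\ref{prop:sharp} is positive once $\eps$ is small.

\end{document}
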